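\documentclass[11pt]{smfart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\kb}{\overline k}
\newcommand{\g}{\mathfrak g}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Noether's problem for covers]{Noether's problem for covers of a finite metabelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite metabelian group is a quotient of a finite group for which
Noether's problem over $\C$ has a positive answer. A cyclotomic ground field
suffices. If the covering group is allowed to be non-constant, the result holds
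over any field of characteristic zero, subject to a condition at the prime $2$.
In particular it holds over $\Q$ for metabelian groups of odd order.
\end{abstract}

\begin{altabstract}
Tout groupe fini m\'etab\'elien est quotient d'un groupe fini pour lequel le
probl\`eme de Noether sur $\C$ a une r\'eponse positive. Un corps de base
cyclotomique suffit. Si l'on admet des groupes non constants, l'\'enonc\'e vaut
sur tout corps de caract\'eristique nulle, sous une condition en $2$. Il vaut en
particulier sur $\Q$ pour les groupes m\'etab\'eliens d'ordre impair.
\end{altabstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, with algebraic closure $\kb$ and absolute
Galois group $\g$. A finite $k$-group $G$ determines a stable birational class of
$k$-varieties. It contains $V/G$ for each faithful representation $V$, and
$SL_{N,k}/G$ for each embedding of $G$ in $SL_{N,k}$ (see \cite{cts}). For $G$
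constant, Noether's problem asks whether the field $k(G)$ of invariants of the
regular representation is purely transcendental over $k$.

The answer can be negative over $\C$, already for $p$-groups of nilpotency class
two (Saltman \cite{sa84}, Bogomolov \cite{bog}). The obstruction in these examples
is the unramified Brauer group, which Colliot-Th\'el\`ene \cite{ct} studied over an
arbitrary $k$. For the construction of Galois extensions, however, less than the
rationality of $k(G)$ is needed. It is enough to answer the following question.

\medskip
{\it Is $G$ a quotient of a finite $k$-group $\Gamma$ which has a faithful
representation $V$ with $V/\Gamma$ rational over $k$?}
\medskip

Wreath products give a positive answer for semiabelian groups, that is, for
quotients of iterated split extensions with abelian kernel. This goes back to
Saltman \cite{sa82}; see Dentzer \cite{dentzer} and \cite[Ch.~IV, \S 2]{mm}.
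Groups of class two are semiabelian. Metabelian groups need not be: there are
counterexamples of order $64$ \cite{dentzer}. Among non-solvable groups, the
alternating groups have recently been shown to have rational fields of invariants
\cite{stz}. Over number fields, the arithmetic of $SL_{N,k}/G$ for solvable $G$ is
governed by the Brauer group (Demeio \cite{demeio}, after Harpaz and Wittenberg
\cite{hw}), but those methods produce points and not rational parametrizations.

We answer the question for metabelian groups, under the condition below
(Theorem \ref{main}). Over a field with enough roots of unity, $\Gamma$ can be
taken constant, with $k(\Gamma)$ purely transcendental (Theorem \ref{constant}).
One consequence is that, for $G$ metabelian, a single $G$-cover of a projective
space induces all $G$-extensions of function fields of complex curves
(Corollary \ref{param}). The proof uses only Kummer theory and a computation with
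cocycles. It does not settle the question for arbitrary solvable groups, nor for
arbitrary $p$-groups (Remark \ref{limit}).

\medskip
For $n\geq 1$ we use the following form of the hypothesis made in \cite{ct}.

\smallskip
$Cyc(n,k)$: {\it if $2^a$ is the largest power of $2$ dividing $n$, then
$k(\mu_{2^a})/k$ is cyclic.}

\smallskip\noindent
It holds when $8\nmid n$, and also when $-1$ is a square in $k$.

\medskip
Modules, including $\mu_n=\mu_n(\kb)$, are written additively. Thus
$\mu_r\subset\mu_{ar}$, and multiplication by $r$ maps $\mu_{ar}$ onto $\mu_a$.
If a group acts on a module $M$ and on a finite set $S$, we put
$M[S]=M\otimes\Z[S]$, with the diagonal action. The kernel of multiplication by
$n$ on $M$ is denoted ${}_nM$. All homomorphisms and cochains are continuous.

\section{The results}

We identify a finite $k$-group $\Gamma$ with the profinite group
$\Pi=\Gamma(\kb)\rtimes\g$, equipped with its projection to $\g$ and its section
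$s:\g\to\Pi$. Any extension of $\g$ by a finite group, equipped with a section,
arises in this way. Morphisms of $k$-groups are the homomorphisms which respect
projections and sections. In particular, a morphism to a constant group $E$ is a
homomorphism $\Pi\to E$ which is trivial on $s(\g)$. The groups $\Pi$ and
$\Gamma(\kb)$ then have the same image in $E$.

The group $\Pi$ acts on $\kb$ through $\g$. By Galois descent, a representation of
$\Gamma$ amounts to a finite-dimensional $\kb$-vector space $V$ with a semilinear
action of $\Pi$ having open stabilizers. The function field of the quotient by
$\Gamma$ is $\kb(V)^\Pi$. If $V$ is faithful, then $\kb(V)/\kb(V)^\Pi$ is Galois
with group $\Pi$.

\begin{defi}
A surjective morphism $\Pi'\to\Pi$ of finite $k$-groups is a \emph{Kummer step} if
there are a finite $\Pi$-set $S$, integers $a,r\geq1$, and a $1$-cocycle
$x:\Pi'\to\mu_{ar}[S]$ which maps the kernel of $\Pi'\to\Pi$ isomorphically onto
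$\mu_r[S]$. A \emph{Kummer group} is a finite $k$-group obtained from the trivial
$k$-group by finitely many Kummer steps.
\end{defi}

The definition puts no condition on the section of $\Pi'$, other than that it
lifts the section of $\Pi$.

\begin{lem}\label{rational}
A Kummer group $\Pi$ has a faithful representation $V$ such that $\kb(V)^\Pi$ is
purely transcendental over $k$.
\end{lem}

\begin{proof}
For the trivial $k$-group, take $V=0$. Let $V$ be such a representation of $\Pi$,
put $L=\kb(V)$, and let $\Pi'\to\Pi$ be a Kummer step with cocycle
$x=(x_t)_{t\in S}$. Introduce variables $X_t$, $t\in S$, and set
\[
\pi(X_t)=x_{\pi t}(\pi)\,X_{\pi t}\qquad(\pi\in\Pi'),
\]
where $x_{\pi t}(\pi)$ is viewed in $\kb^{\times}$. Since $x$ is a cocycle, this is
a semilinear action. The kernel of $\Pi'\to\Pi$ multiplies the $X_t$ by arbitrary
$r$-th roots of unity, and it acts faithfully. Together with $V$, we thus get a
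faithful representation of $\Pi'$, and
\[
L(X_t:t\in S)^{\Pi'}=L(X_t^r:t\in S)^{\Pi}.
\]
The group $\Pi$ acts semilinearly on the $L$-vector space $\bigoplus_t LX_t^r$.
By Hilbert's Theorem 90, this space has an invariant basis. The field above is
therefore purely transcendental over $L^\Pi$.
\end{proof}

\begin{lem}\label{steps}
Let $\Pi$ be a finite $k$-group and $S$ a finite $\Pi$-set.

(i) Let $\Pi'\to\Pi$ be a surjective morphism of finite $k$-groups whose kernel is
the $\Pi$-module $\mu_r[S]$. If the class of this extension vanishes in
$H^2(\Pi,\mu_{ar}[S])$ for some $a$, then $\Pi'\to\Pi$ is a Kummer step.

(ii) Let $U\subset\Pi$ be an open subgroup acting trivially on $\mu_r$, and let
$d\geq1$. Then $(\Z/r)[\Pi/U]^d\rtimes\Pi\to\Pi$ is a Kummer step.

(iii) For any cocycle $w:\Pi\to\mu_a[S]$ and any $r\geq1$, there are a Kummer step
$\Pi'\to\Pi$ with kernel $\mu_r[S]$ and a cocycle $\tilde w:\Pi'\to\mu_{ar}[S]$
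such that $r\tilde w=w$.
\end{lem}

\begin{proof}
(i) Write $\Pi'=\mu_r[S]\times\Pi$, with the law
\begin{equation}\label{law}
(y,\pi)(y',\pi')=(y+\pi y'+e(\pi,\pi'),\ \pi\pi').
\end{equation}
By hypothesis $e(\pi,\pi')=\pi f(\pi')-f(\pi\pi')+f(\pi)$ for a cochain $f$ with
values in $\mu_{ar}[S]$. Then $x(y,\pi)=y+f(\pi)$ is a cocycle of the required
kind.

(ii) The modules $(\Z/r)[\Pi/U]$ and $\mu_r[\Pi/U]$ are induced from isomorphic
$U$-modules, so (i) applies with $a=1$.

(iii) Put
\[
\Pi'=\{(y,\pi)\in\mu_{ar}[S]\rtimes\Pi:\ ry=w(\pi)\},\qquad \tilde w(y,\pi)=y.
\]
It remains to lift the section $s$, that is, to lift the cocycle $w\circ s$ to
$\mu_{ar}[S]$. Through $s$, the set $S$ defines an \'etale $k$-algebra $R$. The map
$H^1(k,\mu_{ar}[S])\to H^1(k,\mu_a[S])$ is the surjection
$R^\times/R^{\times ar}\to R^\times/R^{\times a}$. Since coboundaries lift, so does
the cocycle.
\end{proof}

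\begin{rema}
The classes in (i) are sums of corestrictions of Bocksteins of characters. Such
classes underlie the description of negligible cohomology in degree two by
Merkurjev and Scavia \cite{ms}. The lifting property in (iii) is the one which
De Clercq and Florence \cite{dcf} take as an axiom for profinite groups.
\end{rema}

The condition $Cyc(n,k)$ enters only through the next lemma. The tori are used as
in \cite{ct}, following Voskresenski\u{\i} and Endo--Miyata.

\begin{lem}\label{cyc}
Assume $Cyc(n,k)$. Let $\Pi$ be a finite $k$-group, $S$ a finite $\Pi$-set and
$v:\Pi\to(\Z/n)[S]$ a cocycle. There are a Kummer step $\Pi'\to\Pi$ with kernel
killed by $n$, a finite $\Pi$-set $S'$, an equivariant homomorphism
$\theta:\mu_n[S']\to(\Z/n)[S]$ and a cocycle $w:\Pi'\to\mu_n[S']$ such that
$v=\theta\circ w$ on $\Pi'$.
\end{lem}

\begin{proof}
Each primary component of $\Z/n$ is a $k$-group of multiplicative type split by a
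cyclic extension. It is the kernel of an isogeny from a flasque torus to a
quasi-trivial torus, both split by that extension \cite[Lemma~0.6, Prop.~1.3]{flasque}.
By the theorem of Endo and Miyata, a flasque torus split by a cyclic extension is
a direct factor of a quasi-trivial torus \cite[Prop.~2, p.~184]{ret}. Taking
products, we get an exact sequence
\[
0\to\Z/n\to T\xrightarrow{\ \psi\ }Q\to0,
\]
in which $Q$ is quasi-trivial and $T$ is a direct factor of a quasi-trivial torus
$R$. We identify these tori with their groups of $\kb$-points. There is an isogeny
$\psi':Q\to T$ with $\psi'\psi=n$ and $\psi\psi'=n$. It maps ${}_nQ$ into $\Z/n$.

Write ${}_nQ=\mu_n[S_0]$ and ${}_nR=\mu_n[S_1]$, for finite $\g$-sets $S_0$ and
$S_1$. The inclusions $\Z/n\subset T\subset R$ turn $v$ into a cocycle with values
in $\mu_n[S_1\times S]$. Apply Lemma \ref{steps}(iii) with $r=n$, and project from
$R$ to $T$. This gives a Kummer step $\Pi'\to\Pi$ and a cocycle
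$\tilde v:\Pi'\to T[S]$ with $n\tilde v=v$. The cocycle $w=\psi\tilde v$ satisfies
$nw=\psi v=0$ and $\psi'w=v$. Take $S'=S_0\times S$, and let $\theta$ be induced by
$\psi'$.
\end{proof}

The following proposition is the main point. It adds a central cyclic factor to
the quotient of an extension which need not be split.

\begin{prop}\label{key}
Let
\[
1\to A\to E\to H_0\times C\to1
\]
be an extension of finite constant groups, with $A$ abelian and killed by $n$, and
$C$ cyclic of order $m$. Let $c\in E$ lift a generator of $C$, and let $E_0$ be the
inverse image of $H_0$. Let $\Pi_0$ be a Kummer group and $\rho:\Pi_0\to E_0$ a
morphism which is surjective onto $H_0$. Suppose that the cocycle
\[
u:\Pi_0\to A,\qquad u(\pi)=\rho(\pi)\,c\,\rho(\pi)^{-1}c^{-1},
\]
equals $\varphi\circ w$, for a cocycle $w:\Pi_0\to\mu_n[S]$ and an equivariant
homomorphism $\varphi:\mu_n[S]\to A$.

Then there is a morphism from a Kummer group to $E$ which is surjective onto
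$H_0\times C$.
\end{prop}

\begin{proof}
We make three Kummer steps. Homomorphisms and cocycles keep their names after
pullback.

\smallskip
\emph{First step.} Lemma \ref{steps}(iii) gives $\Pi_1\to\Pi_0$ and a cocycle
$\tilde w:\Pi_1\to\mu_{mn}[S]$ with $m\tilde w=w$.

\smallskip
\emph{Second step.} Choose an open normal subgroup $U\subset\Pi_1$ which acts
trivially on $\mu_{mn}$ and on which $\tilde w$ vanishes. Put
\[
\Pi_2=(\Z/mn)[\Pi_1/U]\rtimes\Pi_1,
\]
with the section $s$ coming from $\Pi_1$. This is a Kummer step by
Lemma \ref{steps}(ii). The first projection is a cocycle
$z:\Pi_2\to(\Z/mn)[\Pi_1/U]$. The sum of its coordinates is a homomorphism
\[
b:\Pi_2\to\Z/mn.
\]
It vanishes on $s(\g)$, and $(\rho,b)$ maps $\Pi_2$ onto $H_0\times\Z/mn$. We claim
that
\begin{equation}\label{orth}
\tilde w\cup b=0\quad\text{in }H^2(\Pi_2,\mu_{mn}[S]).
\end{equation}
This class is the image of
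$\tilde w\cup z\in H^2(\Pi_2,\mu_{mn}[S]\otimes\Z[\Pi_1/U])$. By Shapiro's lemma,
the latter class is determined by its restriction to the inverse image of $U$.
There $\tilde w$ is zero, which proves the claim.

\smallskip
\emph{Third step.} Denote again by $c$ the chosen generator of $C$, and let
$\pi\in\Pi_2$ act on $C$ by multiplication by $c^{b(\pi)}$. Define
\[
\beta(\pi)=1+c+\dots+c^{j-1}\in(\Z/n)[C],
\]
where $j\geq0$ is any integer representing $b(\pi)$. Increasing $j$ by $mn$ adds
$n\sum_{\gamma\in C}\gamma=0$, so $\beta$ is well defined. It is a cocycle. Consider
the $2$-cocycle $e=w\cup\beta$, that is,
\[
e(\pi,\pi')=w(\pi)\otimes c^{b(\pi)}\beta(\pi')\ \in\ \mu_n[S\times C].
\]
Let $\Pi_3$ be the extension of $\Pi_2$ by $\mu_n[S\times C]$ with the law
\eqref{law}. As $\beta$ vanishes on $s(\g)$, the map $g\mapsto(0,s(g))$ is a
section. It makes $\Pi_3$ a finite $k$-group.

Let us check that $e$ vanishes in $H^2(\Pi_2,\mu_{mn}[S\times C])$. The action of
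$\Pi_2$ on $C$ is transitive, with stabilizer $D=b^{-1}(m\Z/mn\Z)$. By Shapiro's
lemma, we may restrict to $D$ and take the coefficient of $1\in C$. Let
$\pi,\pi'\in D$, and write $b(\pi')=mj$. Then
$\beta(\pi')=j\sum_{\gamma\in C}\gamma$, and the coefficient in question is
\[
j\,w(\pi)=mj\,\tilde w(\pi)=b(\pi')\,\tilde w(\pi).
\]
This is the restriction to $D$ of the cocycle $\tilde w\cup b$, whose class is zero
by \eqref{orth}. By Lemma \ref{steps}(i), $\Pi_3\to\Pi_2$ is a Kummer step.

\smallskip
It remains to map $\Pi_3$ to $E$. In $E$ we have $c^m\in A$, hence $c^{mn}=1$. We
may therefore set
\[
\sigma(\pi)=c^{b(\pi)}\rho(\pi)\in E\qquad(\pi\in\Pi_2).
\]
This map is a homomorphism modulo $A$, and so it defines an action of $\Pi_2$ on
$A$. Since the actions of $H_0$ and $C$ on $A$ commute, the homomorphism
\[
\Phi:\mu_n[S]\otimes\Z[C]\to A,\qquad y\otimes c^i\mapsto c^i\cdot\varphi(y),
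\]
is equivariant for this action. For $j\geq0$ we have
\[
\rho(\pi)c^j\rho(\pi)^{-1}=(u(\pi)c)^j=\big((1+c+\dots+c^{j-1})\cdot u(\pi)\big)\,c^j .
\]
It follows that
\[
\sigma(\pi)\sigma(\pi')
=\big(c^{b(\pi)}\beta(\pi')\cdot u(\pi)\big)\,\sigma(\pi\pi')
=\Phi(e(\pi,\pi'))\,\sigma(\pi\pi').
\]
Hence $(y,\pi)\mapsto\Phi(y)\sigma(\pi)$ is a homomorphism $\Pi_3\to E$. It is
trivial on the section, and its image in $H_0\times C$ is the whole group.
\end{proof}

To iterate this construction we need the factorization of $u$. We obtain it from
Fox derivatives, as in the embedding of Magnus \cite{magnus}.

\begin{prop}\label{induction}
Assume $Cyc(n,k)$. Let $1\to A\to E\to H\to1$ be an extension of finite constant
groups, with $A$ and $H$ abelian and $nA=0$. There is a morphism from a Kummer
group to $E$ which is surjective onto $H$.
\end{prop}

\begin{proof}
Keeping $n$ fixed, we argue by induction on $|H|$, for all such extensions at once.
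If $H=1$, the trivial $k$-group will do. Otherwise write $H=H_0\times C$, with $C$
cyclic and non-trivial. Let $E_0$ and $c$ be as in Proposition \ref{key}.

Choose a surjection $\lambda:F\to E_0$ from a free group with basis
$x_1,\dots,x_d$. Let $M=(\Z/n)[H_0]^d$, with standard basis
$\epsilon_1,\dots,\epsilon_d$, and let $\partial:F\to M$ be the cocycle with
$\partial(x_i)=\epsilon_i$. Together with the projection to $H_0$, it defines a
homomorphism $F\to M\rtimes H_0$. Let $E_1$ be the image of $F$ in
\[
(M\rtimes H_0)\times E_0 .
\]
Both $\partial$ and $\lambda$ factor through $E_1$. The kernel of $E_1\to H_0$ is
contained in $M\times A$, so it is abelian and killed by $n$.

The map $u(x)=\lambda(x)c\lambda(x)^{-1}c^{-1}$ is a cocycle $F\to A$. Let
$\varphi_0:M\to A$ be the $H_0$-linear map sending $\epsilon_i$ to $u(x_i)$. Then
$u=\varphi_0\circ\partial$, because these two cocycles agree on the $x_i$.

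By induction, there is a morphism from a Kummer group $\Pi$ to $E_1$ which is
surjective onto $H_0$. Apply Lemma \ref{cyc} to the pullback of $\partial$ to
$\Pi$. We obtain a Kummer group $\Pi_0$ on which $\partial=\theta\circ w$, with
$w$ a cocycle taking values in some $\mu_n[S']$. On $\Pi_0$ we thus have
$u=(\varphi_0\theta)\circ w$. Proposition \ref{key}, applied to the composite
$\Pi_0\to E_1\to E_0$, completes the induction.
\end{proof}

\begin{theo}\label{main}
Let $G$ be a finite metabelian group, and let $n$ be the exponent of its derived
subgroup. Assume $Cyc(n,k)$. There are a finite $k$-group $\Gamma$, a surjective
morphism $\Gamma\to G$, and a faithful representation $V$ of $\Gamma$ such that
$V/\Gamma$ is $k$-rational. The group $\Gamma$ is solvable, and its order has the
same prime divisors as that of $G$.
\end{theo}

\begin{proof}
Put $A=[G,G]$. Proposition \ref{induction} gives a Kummer group $\Pi$ and a
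morphism $\rho:\Pi\to G$ which is surjective onto $G/A$. Choose an open normal
subgroup $U\subset\Pi$ acting trivially on $A$ and on $\mu_n$, and a surjection of
$\Pi$-modules $\varphi:(\Z/n)[\Pi/U]^d\to A$. Then
\[
(\Z/n)[\Pi/U]^d\rtimes\Pi\longrightarrow G,\qquad(y,\pi)\mapsto\varphi(y)\rho(\pi),
\]
is a surjective morphism. Its source is a Kummer group by Lemma \ref{steps}(ii), so
Lemma \ref{rational} applies. If $m$ is the exponent of $G/A$, every Kummer step
that we have used has an abelian kernel killed by $mn$. This gives the last
assertion.
\end{proof}

\begin{theo}\label{constant}
Let $G$ be a finite metabelian group. Let $n$ and $m$ be the exponents of $[G,G]$
and $G/[G,G]$. If $\mu_{mn}\subset k$, then $G$ is a quotient of a finite constant
solvable group $\widetilde G$ such that $k(\widetilde G)$ is purely transcendental
over $k$. If $G$ is a $p$-group, one can take for $\widetilde G$ a $p$-group.
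\end{theo}

\begin{proof}
We may assume $G\neq1$. Carry out the preceding construction with $\g$ replaced by
the trivial group, and with Lemma \ref{cyc} replaced by the choice of an
isomorphism $\Z/n\simeq\mu_n$. The result is a tower of abstract finite groups,
whose last term $\Gamma$ surjects onto $G$. The cocycles defining the steps take
their values in modules $\mu_{mn}[S]$. Since $\g$ acts trivially on $\mu_{mn}$,
taking direct products with $\g$ gives a tower of Kummer steps over $k$. Thus
$\Gamma$ is a constant Kummer group. By Lemma \ref{rational} and the no-name lemma
\cite{cts}, the field $k(\Gamma)(t_1,\dots,t_j)$ is purely transcendental over $k$
for some $j$.

Let $\ell$ be a prime dividing $|G|$, and put $\widetilde G=\Gamma\times(\Z/\ell)^j$.
The regular representation of $\widetilde G$ contains the direct sum of the regular
representation of $\Gamma$ and of $j$ independent characters of $(\Z/\ell)^j$. This
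sum is faithful, and its field of invariants is $k(\Gamma)(t_1,\dots,t_j)$. By the
no-name lemma again, $k(\widetilde G)$ is purely transcendental over this field.
\end{proof}

\begin{rema}
Over $\Q$, the group $\Gamma$ of Theorem \ref{main} cannot always be constant.
Suppose that a constant $\Gamma$ surjects onto $\Z/8$. The unramified
$\Z/8$-torsor over $\Q_2$ lifts to $\Gamma$. If $V/\Gamma$ were $\Q$-rational, weak
approximation would give a cyclic extension of $\Q$ of degree $8$ in which $2$ is
inert, contrary to Wang's theorem. This argument is Saltman's \cite{sa82}.
\end{rema}

\begin{cor}\label{fibration}
Let $G$ and $k$ be as in Theorem \ref{main}; for instance, let $k=\Q$ and let $G$
be metabelian of odd order. Let $G\subset SL_{N,k}$ be an embedding.

(a) There is a dominant morphism from a $k$-rational variety to $SL_{N,k}/G$ whose
generic fibre is geometrically integral.

(b) Some purely transcendental extension of $k$ has a Galois extension with group
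$G$ in which $k$ is algebraically closed.
\end{cor}

\begin{proof}
Let $\Gamma$ and $V$ be as in Theorem \ref{main}, and let $\Delta$ be the kernel of
$\Gamma\to G$. Consider the projection
\[
(V\times SL_{N,k})/\Gamma\to SL_{N,k}/G .
\]
Since $SL_N$-torsors over a field are trivial, its source is birational to
$V/\Gamma\times SL_{N,k}$. Its geometric fibres are isomorphic to $V/\Delta$, which
is geometrically integral. This proves (a). For (b), take the extension
$k(V/\Delta)/k(V/\Gamma)$.
\end{proof}

\begin{cor}\label{param}
Let $G$ be a finite metabelian group, and suppose that $k$ contains all roots of
unity. There are a dense open subset $W$ of an affine space over $k$ and a
geometrically connected $G$-torsor $Y\to W$ with the following property. Let $K$ be
a field containing $k$, and let $\xi$ be a $G$-torsor over $K$. If $K$ has
cohomological dimension at most $1$, or if $\xi$ is induced from a cyclic subgroup
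of $G$, then $\xi$ is a fibre of $Y$ over a point of $W(K)$.
\end{cor}

\begin{proof}
Take $\widetilde G$ as in Theorem \ref{constant}, and let $\Delta$ be the kernel of
$\widetilde G\to G$. Choose a dense invariant open subset $V_0$ of the regular
representation, on which $\widetilde G$ acts freely, such that
$W=V_0/\widetilde G$ is open in an affine space. Put $Y=V_0/\Delta$.

In both cases $\xi$ lifts to a $\widetilde G$-torsor $\tilde\xi$. In the first, this
is because the absolute Galois group of $K$ is projective. In the second, one lifts
a generator of the cyclic subgroup and applies Kummer theory. By Hilbert's
Theorem 90, the twist of $V_0$ by $\tilde\xi$ is a dense open subset of an affine
space over the infinite field $K$. It therefore has a $K$-point. The fibre of $Y$
over the image of this point in $W$ is $\xi$.
\end{proof}

\begin{rema}
For the groups of class two of \cite{sa84} and \cite{bog}, no such family contains
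all $G$-torsors over all fields $K\supset\C$. Indeed $\C(G)$ would then be retract
rational, and its unramified Brauer group would vanish. Some restriction on
$(K,\xi)$ is therefore necessary in Corollary \ref{param}.
\end{rema}

\begin{rema}\label{limit}
The induction in Proposition \ref{induction} requires a cyclic direct factor of
$H$. It gives nothing when $H$ is the non-abelian group of order $p^3$ and exponent
$p$. We do not know whether every finite $p$-group is a quotient of a Kummer group,
nor whether every finite $p$-group is a quotient of a group for which Noether's
problem over $\C$ has a positive answer.
\end{rema}

\end{document}
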